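\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\title{Layered media determined by\\ a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a heat conductor made of finitely many homogeneous materials, separated by closed interfaces of class $C^{1,\alpha}$. The body is initially cold and is heated once, through its boundary, with a nonnegative spatial profile. We show that the resulting flux, recorded on any open piece of the boundary for any length of time, determines all the interfaces and all the conductivities. Nothing is assumed about the number, shape or nesting of the inclusions, or about the signs of the contrasts. We also show that a layered penetrable obstacle is determined by its far field for one incident direction and an interval of wave numbers. The proofs combine an asymptotic formula of Varadhan type with an analysis of the points where the limiting fronts first touch the set in which two media differ.
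\end{abstract}

\section{Introduction}
\subsection{Background}

Let $\Om\subset\R^N$, $N\ge2$, be a bounded domain whose boundary is connected and of class $C^2$. The temperature $u=u(x,t)$ of a body with conductivity $\sigma$ and heat capacity $\rho$ solves
\begin{align}
\rho\,u_t&=\dv(\sigma\na u) &&\text{in }\Om\times(0,T),\label{heat}\\
u&=f(x)g(t) &&\text{on }\pa\Om\times(0,T),\label{bc}\\
u&=0 &&\text{on }\Om\times\{0\}.\label{ic}
\end{align}
The \emph{inverse inclusion problem} asks whether the boundary flux determines the regions of $\Om$ occupied by foreign materials. When all boundary temperatures can be applied, Elayyan and Isakov gave an affirmative answer. Here is a special case of their result.

\begin{theoremA}[\cite{ElI}]
Let $D_1,D_2$ be open sets of class $C^2$ with $\overline{D_j}\subset\Om$ and $\Om\setminus\overline{D_j}$ connected. Let $\rho\equiv1$ and $\sigma_j=1+c\chi_{D_j}$, where $c>-1$ and $c\ne0$. If, for zero initial temperature, the two conductors produce the same flux for every boundary temperature on $\pa\Om\times(0,T)$, then $D_1=D_2$.
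\end{theoremA}

The proof rests on two ingredients. The first is an orthogonality relation: $\sigma_1-\sigma_2$ integrates to zero against $\na u_1\cdot\na u_2$, for arbitrary solutions $u_1$ of the first equation and $u_2$ of the adjoint of the second. The second is a family of pairs of singular solutions whose poles approach a point of $\pa D_1$ outside $\overline{D_2}$. The singularities concentrate the integral in a region where $\sigma_1-\sigma_2$ has one sign, and this is a contradiction. Stability estimates are obtained in \cite{DV}.

Singular solutions require infinitely many experiments, or a special input that encodes infinitely many of them, as in \cite{KLLY}. Much less is known about one ordinary experiment, such as $f\equiv g\equiv1$. Bellout \cite{Be} proved a local result. The enclosure method of Ikehata and Kawashita \cite{IK} extracts the distance from the inclusion to $\pa\Om$. Cavallina, Magnanini and Sakaguchi \cite{CMS} recognized concentric balls from a flux that does not depend on the position. For a general inclusion, global uniqueness has to our knowledge remained open.

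The situation in acoustic scattering is similar. A penetrable obstacle is determined by the far fields of all incident directions \cite{Is,KK}. With one direction, uniqueness is known for polyhedral geometries, even at one frequency, because corners always scatter \cite{HSV,EH,BL}. For smooth obstacles, the enclosure method yields distances from a single wave \cite{Ik2}. With two opposite directions and all frequencies, Rakesh and Salo \cite{RS} determined a smooth potential, but a potential does not alter travel times. We know of no uniqueness theorem for a general penetrable obstacle and one incident direction, even when all frequencies are available.

Our starting point is the paper \cite{MS} of Magnanini and Sakaguchi on a symmetry problem for nonlinear diffusion. There, too, the exact identity behind the earlier theory is not available. It is replaced by a two-step argument. First, a logarithmic transform of the solution is shown, by a uniform gradient bound and compactness, to converge to a distance function, as in Varadhan's formula \cite{Va}. Thus level surfaces become parallel surfaces. Second, two solutions are compared at a position of first contact, and each of the two possible kinds of contact is excluded.

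\subsection{Main results}

We apply this scheme to two unknown media. One positive solution takes the place of the singular solutions: its exponential decay concentrates the relevant integrals at the points where the parallel surfaces first meet the set in which the media differ. The difficulty is that the difference of the coefficients may change sign infinitely often near such a point.

Fix $\alpha\in(0,1)$. A \emph{layered medium} in a domain $\Om$ is a pair $m=(\sigma,\rho)$ of positive functions with the following property. There is a compact embedded $C^{1,\alpha}$ hypersurface $S\subset\Om$, without boundary, such that $m$ is constant on each component of $\Om\setminus S$. The set $S$ may be empty or disconnected, and $m$ takes finitely many values. After discarding some components of $S$, we may assume that $m$ jumps at every point of $S$. We call $S$ the \emph{interface} and $n=\sqrt{\rho/\sigma}$ the \emph{slowness}.

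Two layered media $m_1,m_2$ are called \emph{compatible} if
\begin{equation}\label{compat}
(\sigma_1-\sigma_2)(\rho_1-\rho_2)\ge0\quad\text{a.e.}
\end{equation}
This is automatic in the two standard cases, $\rho_1=\rho_2$ (unknown conductivity) and $\sigma_1=\sigma_2$ (unknown capacity or refractive index). It does not require one medium to dominate the other.

By the Laplace transform, short times in \eqref{heat} correspond to small $\eps>0$ in
\begin{equation}\label{res}
\eps^2\dv(\sigma\na w)=\rho\,w\quad\text{in }\Om.
\end{equation}
Solutions are understood in $H^1_{\rm loc}$, and $\eps$ always runs through a sequence tending to zero. We shall need the following version of Varadhan's formula, in which no boundary condition is imposed.

\begin{theorem}\label{th:var}
Let $m$ be a layered medium in a bounded domain $\Om$. Let $w^\eps$ be positive solutions of \eqref{res} with $w^\eps(x_*)=1$ at a fixed point $x_*\in\Om$, and set $v^\eps=-\eps\log w^\eps$.
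\begin{enumerate}
\item[\rm(i)] There is a constant $C_0$, depending only on $N$, $\alpha$ and the values of $m$, such that on each compact subset of $\Om$ we have $|\na v^\eps|\le C_0$ a.e.\ for all small $\eps$.
\item[\rm(ii)] Along a subsequence, $v^\eps$ converges locally uniformly to a locally Lipschitz function $v$, and $|\na v|\le n$ a.e.
\item[\rm(iii)] Let $V$ be a nonempty open set with $\overline V\subset\Om$, and let $D$ be a Lipschitz function on $\R^N$ with $|\na D|\le n$ a.e.\ in $V$. Then
\[
\min_{\overline V}\,(v+D)=\min_{\pa V}\,(v+D).
\]
\end{enumerate}
\end{theorem}

Properties (ii) and (iii) are a weak form of the Hopf--Lax formula: $v$ is a travel time, and its level sets are parallel for the metric $n|dx|$. Results of this kind are familiar \cite{Va,EvI,No,BMM}. We include a proof for the form needed here. Our main result is the following.

\begin{theorem}\label{th:main}
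Let $m_1,m_2$ be compatible layered media in a bounded domain $\Om$, and let $K\subset\Om$ be compact. For $j=1,2$, let $w_j^\eps$ be positive solutions of \eqref{res} with coefficients $m_j$. Assume that
\[
m_1=m_2\quad\text{and}\quad w_1^\eps=w_2^\eps\quad\text{in }\Om\setminus K
\]
for a sequence of values $\eps\to0$. Then $m_1=m_2$ in $\Om$.
\end{theorem}

It settles the inclusion problem for one experiment.

\begin{theorem}\label{th:heat}
Let $\Om$ be a bounded domain with connected $C^2$ boundary, and let $m_1,m_2$ be compatible layered media in $\Om$ that coincide near $\pa\Om$. Let $f\in H^{1/2}(\pa\Om)$ and $g\in C^2([0,T])$ satisfy $f\ge0$, $f\not\equiv0$ and $g\not\equiv0$. Let $u_1,u_2$ be the corresponding solutions of \eqref{heat}--\eqref{ic}.

If $\pa_\nu u_1=\pa_\nu u_2$ on $\Gamma\times(0,T)$ for a nonempty relatively open set $\Gamma\subset\pa\Om$, then $m_1=m_2$.
\end{theorem}

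Compared with Theorem A, one measurement replaces infinitely many. Moreover, the contrasts are unknown, the complement of the inclusion may be disconnected, and there may be any number of nested layers. The set $\Gamma$ need not meet the support of $f$.

Next, let $m$ be a layered medium in $\R^N$ that equals $(1,1)$ outside a ball. For a unit vector $d$ and a wave number $k>0$, let $u=e^{ikx\cdot d}+u^s$ solve
\begin{equation}\label{helm}
\dv(\sigma\na u)+k^2\rho\,u=0\quad\text{in }\R^N,
\end{equation}
with $u^s$ satisfying the Sommerfeld radiation condition. Denote by $u^\infty(\theta;k,d)$, $\theta\in\mathbb S^{N-1}$, the far-field pattern of $u^s$.

\begin{theorem}\label{th:scat}
Let $m_1,m_2$ be compatible layered media in $\R^N$, equal to $(1,1)$ outside a ball, and fix one direction $d$. If $u_1^\infty(\theta;k,d)=u_2^\infty(\theta;k,d)$ for all $\theta$ in a nonempty open subset of $\mathbb S^{N-1}$ and all $k$ in a nonempty open interval, then $m_1=m_2$.
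\end{theorem}

These theorems do not address the stationary problem with one measurement \cite{FI}, scattering at one frequency, or smoothly varying coefficients.

Two further tools are borrowed. The weighted estimate behind Theorem \ref{th:var}\,(iii) is Agmon's \cite{Ag}. Inequality \eqref{energy} below is a localized form of the monotonicity relations of Kang, Seo and Sheen \cite{KSS} and Ikehata \cite{Ik1}; similar identities occur in the study of transmission eigenvalues \cite{BCH}. The enclosure method \cite{IK,Ik2} already combines such relations with a large parameter, for contrasts of one sign relative to a known background. What is new here is the analysis of first contact between two unknown media, which needs no global sign.

Section \ref{s2} contains the proofs of Theorems \ref{th:main} and \ref{th:heat}, with Theorem \ref{th:var} taken for granted. The latter is proved in Section \ref{s3}. Section \ref{s4} treats scattering, and the computations for two integral inequalities are collected in Appendix \ref{sA}.

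\section{Uniqueness results}\label{s2}

We first record that unique continuation holds across an interface.

\begin{lemma}\label{le:ucp}
Let $m$ be a layered medium, $\kappa$ a constant and $V$ a connected open set. If a solution $z\in H^1_{\rm loc}(V)$ of $\dv(\sigma\na z)=\kappa\rho z$ vanishes on a nonempty open subset of $V$, then $z\equiv0$.
\end{lemma}

\begin{proof}
Let $V_0$ be the largest open subset of $V$ on which $z=0$, and let $x\in V\cap\overline{V_0}$. If $x\notin S$, then $z$ is analytic near $x$, so $x\in V_0$. If $x\in S$, take a neighborhood of $x$ that $S$ divides into two connected sides. By analyticity, $z$ vanishes on one side. We may then replace $\sigma,\rho$ in the whole neighborhood by their values on the other side without affecting the weak equation. Hence $z$ is analytic near $x$, and again $x\in V_0$.
\end{proof}

We now prepare the proof of Theorem \ref{th:main}, which is by contradiction. Let $S_1,S_2$ be the interfaces, and suppose that the open set
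\[
O=\{x\in\Om\setminus(S_1\cup S_2):\ m_1(x)\ne m_2(x)\}
\]
is not empty. Its closure $E$ is a compact subset of $K$.

Divide $w_1^\eps$ and $w_2^\eps$ by their common value at a point of $\Om\setminus K$. By Theorem \ref{th:var}, along a subsequence,
\[
-\eps\log w_j^\eps\to v_j\quad\text{locally uniformly in }\Om,\qquad j=1,2.
\]
From now on we write $w_j$ for $w_j^\eps$ and put $z=w_1-w_2$. Let $a>0$ be the least value taken by the two slownesses. Constants denoted by $C$ or $C_i$ depend only on $N$, $\alpha$ and the values of the two media. Balls $B_r$ without a specified center are centered at the origin.

The level and the set of first contact are
\[
\tau=\min_E\,\min\{v_1,v_2\},\qquad Z=\{x\in E:\ \min\{v_1(x),v_2(x)\}=\tau\}.
\]
The set $Z$ is compact and nonempty.

\begin{lemma}\label{le:past}
The sets $\{v_1<\tau\}$ and $\{v_2<\tau\}$ coincide. Denote this open set by $P$. Then:
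\begin{enumerate}
\item[\rm(a)] $P\cap E=\emptyset$ and $P\cap S_1=P\cap S_2$;
\item[\rm(b)] $w_1=w_2$, for every $\eps$, on each component of $\Om\setminus E$ that meets $P$;
\item[\rm(c)] $Z\subset\overline P\cap(S_1\cup S_2)$, and $v_1=v_2=\tau$ on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a component of $\{v_j<\tau\}$. It misses $E$ by the definition of $\tau$. If $V$ were contained in $K$, then $v_j$ would equal $\tau$ on $\pa V$, against Theorem \ref{th:var}\,(iii) with $D=0$. So the component of $\Om\setminus E$ containing $V$ meets $\Om\setminus K$. The media agree a.e.\ on this component, so $z=0$ there by Lemma \ref{le:ucp}. In particular, $v_1=v_2$ on $V$. This proves the first assertion and (b). Part (a) follows because $S_j$ is the jump set of $m_j$.

Let $x\in Z$, with $v_j(x)=\tau$. Theorem \ref{th:var}\,(iii), with $V=B_r(x)$ and $D=a|\cdot-x|$, gives a point of $\pa B_r(x)$ at which $v_j\le\tau-ar$. Thus $x\in\overline P$, and $v_1(x)=v_2(x)$ by continuity. If $x$ were not in $S_1\cup S_2$, both media would be constant near $x$. Since $x\in\overline O$, a whole neighborhood of $x$ would lie in $O$, which is impossible as $x\in\overline P$.
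\end{proof}

We write $v$ for the common value of $v_1$ and $v_2$ wherever they agree.

Let $x_0\in Z$. By a \emph{contact cylinder} at $x_0$ we mean a set $U=\{|x'|<r,\ |x_N|<r\}$ with $\overline U\subset\Om$, in orthonormal coordinates $(x',x_N)$ centered at $x_0$, together with two $C^1$ functions $h_1,h_2$ of $x'$ such that:
\begin{itemize}
\item $h_j(0)=0$, $\na h_j(0)=0$ and $|\na h_j|\le1/4$;
\item if $x_0\in S_j$, then $S_j\cap U$ is the graph of $h_j$;
\item if $x_0\notin S_j$, then $S_j\cap U=\emptyset$ and $h_1\equiv h_2$.
\end{itemize}
Arbitrarily small contact cylinders exist, unless both interfaces pass through $x_0$ with different tangent planes. We set
\[
U^-=U\cap\{x_N<\min\{h_1,h_2\}\},\qquad U^+=U\cap\{x_N>\max\{h_1,h_2\}\}.
\]
These sets are connected, and both media are constant on each of them. By Lemma \ref{le:past},
\begin{equation}\label{agree}
\text{if $U^\pm$ meets $P$, then $m_1=m_2$ and $w_1=w_2$ in $U^\pm$.}
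\end{equation}

\begin{lemma}\label{le:cases}
Every $x_0\in Z$ has a contact cylinder for which one of the following holds:
\begin{enumerate}
\item[\rm(I)] both $U^-$ and $U^+$ meet $P$;
\item[\rm(II)] $\emptyset\neq P\cap U\subset U^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $x_0$ is a limit of points of $P\cap S_1=P\cap S_2$. The interfaces coincide near each of these points, so both pass through $x_0$ with the same tangent plane. Any contact cylinder then satisfies (I).

Otherwise, take $x_0$ as the origin and choose $R$ so that $\overline{B_{3R}}\subset\Om$ and $P\cap B_{3R}$ misses $S_1\cup S_2$. Let $x_k\in P$ tend to $0$, let $0<r\le R$, and let $V_k$ be the component of $P\cap B_r$ containing $x_k$. We claim that, along a subsequence,
\begin{equation}\label{ball}
\text{some points $y_k\in\overline{V_k}$ converge to a point $y\in\pa B_r$ with $B_r(y)\subset P$.}
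\end{equation}

The slowness is constant on $V_k$, and we may assume that its value $n$ does not depend on $k$. Theorem \ref{th:var}\,(iii), with $D=n|\cdot-x_k|$, gives $y_k\in\pa V_k$ such that
\[
v_1(y_k)+n|y_k-x_k|\le v_1(x_k)<\tau.
\]
Hence $y_k\in P$, and therefore $y_k\in\pa B_r$. A limit point $y$ satisfies $v_1(y)+nr\le\tau$. Thus $y\in P$, and the slowness near $y$ is $n$. Follow a segment from $y$ inside $B_r(y)$. As long as it stays in $P$, it meets no interface, so $v_1$ grows along it at rate at most $n$, by Theorem \ref{th:var}\,(ii). Consequently $v_1$ cannot reach the value $\tau$ in $B_r(y)$. This proves \eqref{ball}.

Apply \eqref{ball} with $r=R$, which is possible because $0\in\overline P$. The ball $B_R(y)$ misses the interfaces and has $0$ on its boundary. So every interface through $0$ is tangent to it. Choose the coordinates so that $y=-Re_N$, and take a contact cylinder $U\subset B_R$. Then $U^-$ meets $P$. If $U^+$ meets $P$ as well, we have (I).

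Assume that it does not, and let $\Lambda=U\setminus(U^+\cup U^-)$. Suppose that some points $x_k\in P\cap\Lambda$ tend to $0$, and apply \eqref{ball} with $r$ so small that $B_{2r}\subset U$. The sets $V_k$ are connected and miss both graphs, so they lie in $\Lambda$. Hence $y\in\Lambda$. The vertical distance from $y$ to either graph is then at most $|h_1(y')-h_2(y')|\le r/2$. So $B_r(y)$ meets an interface, which is a contradiction. Therefore $P$ misses $\Lambda$ near $0$, and (II) holds in a smaller cylinder.
\end{proof}

The next lemma expresses the fact that, in case (II), the front arrives at almost normal incidence at \emph{all} nearby points of the first interface it meets. This will allow us to move away from the points where the graphs cross.

\begin{lemma}\label{le:normal}
Assume {\rm(II)}. Let $h=\min\{h_1,h_2\}$, let $\Sigma$ be the graph of $h$, and let $I=U\setminus U^-$. For each $\gamma\in(0,a]$ there is $\delta>0$ such that, for $j=1,2$,
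\begin{equation}\label{normal}
v_j(x)\ge v(\xi)-\gamma|x-\xi|\quad\text{for all }x\in I\cap B_\delta,\ \xi\in\Sigma\cap B_\delta.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{agree}, we have $v_1=v_2=v$ on $U^-\cup\Sigma$, and the two media have the same constant slowness $n$ in $U^-$. By (II), $v_j\ge\tau$ on $I$. Follow the segment from a point $y\in U^-$ to a point $p\in I$ until it first meets $I$. Theorem \ref{th:var}\,(ii) gives
\begin{equation}\label{reach}
v(y)+n|y-p|\ge\tau\quad\text{for all }y\in U^-,\ p\in I.
\end{equation}

Fix $r$ with $\overline{B_r}\subset U$. For $x\in I\cap B_r$, define
\[
D(y)=\min_{p\in I\cap\overline{B_r}}\big(n|y-p|+\gamma|p-x|\big).
\]
This function is $n$-Lipschitz. Since $\gamma\le n$, it equals $\gamma|y-x|$ on $I\cap\overline{B_r}$. Hence it is admissible in Theorem \ref{th:var}\,(iii) for $V=B_r$ and for both media. We obtain $y\in\pa B_r$ and $p\in I\cap\overline{B_r}$, depending on $x$ and $j$, such that
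\begin{equation}\label{ray}
v_j(y)+n|y-p|+\gamma|p-x|\le v_j(x).
\end{equation}

We claim that $(y,p)\to(-re_N,0)$ as $x\to0$. Any limit point $(\bar y,\bar p)$ satisfies
\[
v_j(\bar y)+n|\bar y-\bar p|+\gamma|\bar p|\le\tau.
\]
In particular $v_j(\bar y)\le\tau-\gamma r$, so $\bar y\in P\cap U\subset U^-$. Comparison with \eqref{reach} gives first $\bar p=0$, and then $|\bar y|\le|\bar y-q|$ for all $q\in I$. The tangent cone of $I$ at $0$ is $\{x_N\ge0\}$, so $\bar y=-re_N$, as claimed.

Now let $x\in I\cap B_\delta$ and $\xi\in\Sigma\cap B_\delta$, and put $e=(\xi-y)/|\xi-y|$. As $\delta\to0$, we have $e\to e_N$ uniformly. Since $h$ is $\frac14$-Lipschitz, the segment $[y,\xi)$ lies in $U^-$ when $\delta$ is small. Therefore
\[
v(\xi)\le v(y)+n|\xi-y|\le v(y)+n|p-y|+n\,e\cdot(\xi-p).
\]
We have $\xi_N=h(\xi')$ and $p_N\ge h(p')$, and the Lipschitz constant of $h$ on shrinking neighborhoods of $0$ tends to zero. So, for small $\delta$,
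\[
n\,e\cdot(\xi-p)\le n|e-e_N|\,|\xi-p|+n\big(h(\xi')-h(p')\big)\le\gamma|\xi-p|.
\]
Together with \eqref{ray}, this gives
\[
v(\xi)\le v_j(x)-\gamma|p-x|+\gamma|\xi-p|\le v_j(x)+\gamma|x-\xi|.\qedhere
\]
\end{proof}

Both kinds of contact will be excluded by the same energy inequality. Set
\[
F=\eps^2(\sigma_1\na w_1-\sigma_2\na w_2),\qquad H=\rho_1w_1-\rho_2w_2,
\]
so that $\dv F=H$ in $\Om$. By Theorem \ref{th:var}\,(i), $F$ is bounded on any given compact set for each small $\eps$. Let $G\subset W$ be open sets with $\overline W\subset\Om$. We say that $G$ is \emph{detached in $W$} if, for all small $\eps$, we have $z=0$ on $W\cap\pa G$ and
\begin{equation}\label{detached}
\int_G(F\cdot\na\zeta+H\zeta)\,dx=0
\end{equation}
for every Lipschitz function $\zeta$ with compact support in $W$. We write $m_1\ge m_2$ if $\sigma_1\ge\sigma_2$ and $\rho_1\ge\rho_2$, and we put
\[
Q=\eps^2(\sigma_1-\sigma_2)|\na w_1|^2+(\rho_1-\rho_2)w_1^2.
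\]

\begin{lemma}\label{le:energy}
Let $G\subset O$ be detached in $W$, and assume that $m_1\ge m_2$ in $G$. Then, for all small $\eps$ and every Lipschitz function $\eta\ge0$ with compact support in $W$,
\begin{equation}\label{energy}
\int_G\eta^2\,(Q+\rho_2z^2)\,dx\le C_1\,\eps\int_G\eta\,|\na\eta|\,(w_1+w_2)^2\,dx.
\end{equation}
Moreover,
\begin{equation}\label{point}
w_1(x)^2\le C_2\,\eps^{-N}\int_{B_\eps(x)}Q\,dy\quad\text{whenever }B_\eps(x)\subset G.
\end{equation}
\end{lemma}

The proof is given in Appendix \ref{sA}. By \eqref{compat}, at each point of $O$ we have either $m_1\ge m_2$ or $m_2\ge m_1$. Everything proved before Lemma \ref{le:energy} is symmetric in the two media, so we may interchange them when necessary.

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{Step 1: case {\rm(II)} cannot occur.} Suppose that it occurs at some point of $Z$. Let $0<\gamma\le\min\{1,a\}$, to be fixed below, and let $\delta$ be given by Lemma \ref{le:normal}.

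There is a point $\xi\in\Sigma\cap B_\delta$ such that, just above $\Sigma$ near $\xi$, the two media are constant and different. Indeed, if $h_1\equiv h_2$ near $0$, we take $\xi=0$; the media agree below $\Sigma$, and they differ above it because $0\in E$. Otherwise both interfaces pass through $0$, and we take $\xi$ with $h_1(\xi')\ne h_2(\xi')$. Near such a point exactly one of the media jumps across $\Sigma$.

Choose $s>0$ so small that $W=B_{4s}(\xi)$ lies in $U\cap B_\delta$ and the media are constant and different in $G=W\cap\{x_N>h(x')\}$. We may assume that $m_1\ge m_2$ in $G$. By \eqref{agree}, $z$, $F$ and $H$ vanish a.e.\ in $W\setminus G$. So $G$ is detached in $W$. Define
\[
\omega(x)=e^{-2\gamma|x-\xi|/\eps},\qquad M(r)=\int_{G\cap B_r(\xi)}\omega^2(w_1+w_2)^2\,dx.
\]

Let $x\in G\cap B_s(\xi)$ and $x^+=x+2\eps e_N$. For small $\eps$, the ball $B_\eps(x^+)$ lies in $G\cap B_{2s}(\xi)$, and $\omega(x)\le e^6\omega$ in this ball. Also $w_1(x)\le e^{2C_0}w_1(x^+)$, by Theorem \ref{th:var}\,(i). Thus \eqref{point} gives
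\[
\omega(x)^2w_1(x)^2\le C\eps^{-N}\int_{B_\eps(x^+)}\omega^2Q\,dy.
\]
We integrate in $x$ and use Fubini's theorem, together with $(w_1+w_2)^2\le8w_1^2+2z^2$. The result is
\[
M(s)\le C\int_{G\cap B_{2s}(\xi)}\omega^2(Q+\rho_2z^2)\,dx.
\]

Next, apply \eqref{energy} with $\eta=\zeta\omega$. Here $\zeta$ is a fixed cutoff with $0\le\zeta\le1$, equal to $1$ on $B_{2s}(\xi)$ and supported in $B_{3s}(\xi)$. For small $\eps$ we have $\eps|\na\eta|\le3\gamma\omega$. Hence
\[
M(s)\le C_3\,\gamma\,M(3s),
\]
where $C_3$ does not depend on $\gamma$, $\xi$ or $s$. We now fix $\gamma$ so that $C_3\gamma\le1/2$, and obtain
\begin{equation}\label{hole}
M(s)\le M(3s)-M(s).
\end{equation}

By \eqref{normal}, we have $v_j(x)+2\gamma|x-\xi|\ge v(\xi)+\gamma s$ in $G\setminus B_s(\xi)$. Therefore
\[
\limsup_{\eps\to0}\,\eps\log\big(M(3s)-M(s)\big)\le-2v(\xi)-2\gamma s.
\]
On the other hand, $v_1$ is continuous and $\xi\in\overline G$, so
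\[
\liminf_{\eps\to0}\,\eps\log M(s)\ge-2v(\xi).
\]
These two estimates contradict \eqref{hole}.

\smallskip
\emph{Step 2: case {\rm(I)} cannot hold on all of $Z$.} By Step 1 and Lemma \ref{le:cases}, $Z$ is covered by finitely many contact cylinders satisfying (I). Let $W$ be their union, and set
\[
G=\{x\in W\cap O:\ m_1(x)\ge m_2(x)\}.
\]
Since $Z\subset\overline O$, we may assume, after interchanging the media if necessary, that $\overline G$ meets $Z$.

We show that $G$ is detached in $W$. By a partition of unity, it is enough to work in one cylinder $U$. By \eqref{agree}, the media have common values $m^-$ in $U^-$ and $m^+$ in $U^+$, and $z=0$ in $U^-\cup U^+$. At least one interface passes through the center, so $m^+\ne m^-$, and hence both do. Thus $m_j=m^+$ above the graph of $h_j$, and $m_j=m^-$ below it. It follows that $G\cap U$ is one of the two sets
\[
\{h_1(x')<x_N<h_2(x')\},\qquad\{h_2(x')<x_N<h_1(x')\}.
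\]
Suppose that it is the first; the other case is identical. Its boundary in $U$ lies in $\overline{U^-}\cup\overline{U^+}$, so $z=0$ there. Moreover, $F$ and $H$ vanish a.e.\ in $U$ outside the two displayed sets.

Let $\zeta$ be Lipschitz with compact support in $U$. Test the equation $\dv F=H$ with $\zeta\chi_t$, where $t>0$ and
\[
\chi_t(x')=\min\{1,\ t^{-1}(h_2(x')-h_1(x'))_+\}.
\]
The product $F\cdot\na\chi_t$ vanishes a.e.\ outside the part of $G\cap U$ whose vertical thickness is less than $t$. Since $|\na\chi_t|\le1/t$,
\[
\Big|\int\zeta\,F\cdot\na\chi_t\,dx\Big|\le\|\zeta F\|_{L^\infty}\,\big|\{x':\ 0<h_2(x')-h_1(x')<t\}\big|.
\]
For fixed $\eps$, the right-hand side tends to zero with $t$. The remaining terms converge to the integral in \eqref{detached}. So $G$ is detached in $W$.

Choose $\eta\in C_c^\infty(W)$ with $0\le\eta\le1$ and $\eta=1$ near $Z$. The compact set $E\cap\supp\na\eta$ misses $Z$. Hence there is $\beta>0$ such that $v_1,v_2\ge\tau+3\beta$ on it. As $G\subset E$, the right-hand side of \eqref{energy} is at most $e^{-2(\tau+2\beta)/\eps}$ for small $\eps$.

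Since $\overline G$ meets $Z$, there is a point $x\in G$ such that $v_1(x)<\tau+\beta$ and $\eta=1$ near $x$. By \eqref{point}, the left-hand side of \eqref{energy} is at least $C_2^{-1}\eps^Ne^{-2(\tau+\beta)/\eps}$ for small $\eps$. Letting $\eps\to0$ gives a contradiction.

Therefore $O$ is empty, that is, $m_1=m_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:heat}]
Let $\mathcal N\subset\Om$ be a connected collar of $\pa\Om$ in which both media equal the same constant pair, and such that $\Om\setminus\mathcal N$ is compact. Take a small ball $B$ centered on $\Gamma$, with $B\cap\pa\Om\subset\Gamma$ and $B\cap\Om\subset\mathcal N$. The difference $u_1-u_2$ has zero Cauchy data on $\Gamma\times(0,T)$. Its extension by zero therefore solves a heat equation with constant coefficients in $(\mathcal N\cup B)\times(0,T)$. Such solutions are analytic in $x$, so
\begin{equation}\label{collar}
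u_1=u_2\quad\text{in }\mathcal N\times(0,T).
\end{equation}

Let $L_j=-\rho_j^{-1}\dv(\sigma_j\na\,\cdot\,)$ be the self-adjoint operator in $L^2(\Om,\rho_j\,dx)$ with Dirichlet conditions. Let $p_j\in H^1(\Om)$ solve $\dv(\sigma_j\na p_j)=0$ with trace $f$. The solution of \eqref{heat}--\eqref{ic} for $g\equiv1$ is
\[
\tilde u_j(t)=p_j-e^{-tL_j}p_j.
\]
As an $L^2$-valued function, it is bounded and continuous on $[0,\infty)$ and analytic on $(0,\infty)$. Duhamel's principle reads
\[
\int_0^tu_j(s)\,ds=\int_0^tg(t-s)\,\tilde u_j(s)\,ds.
\]

For $\psi\in C_c^\infty(\mathcal N)$, put $\varphi(t)=\int(\tilde u_1(t)-\tilde u_2(t))\,\psi\,dx$. By \eqref{collar}, $g*\varphi=0$ on $(0,T)$. Since $g\not\equiv0$, Titchmarsh's convolution theorem shows that $\varphi$ vanishes on some interval $(0,t_0)$. By analyticity, $\varphi\equiv0$. Thus $\tilde u_1=\tilde u_2$ in $\mathcal N\times(0,\infty)$.

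The functions
\[
w_j^\eps=\eps^{-2}\int_0^\infty e^{-t/\eps^2}\,\tilde u_j(t)\,dt=p_j-(1+\eps^2L_j)^{-1}p_j
\]
solve \eqref{res}, have trace $f$, and coincide in $\mathcal N$. They are positive, by the maximum principle and Harnack's inequality. Theorem \ref{th:main} now applies with $K=\Om\setminus\mathcal N$.
\end{proof}

\section{Asymptotic behavior of positive solutions}\label{s3}

As in \cite{MS}, we obtain Theorem \ref{th:var} from a uniform gradient bound and compactness. Because the coefficients jump, we replace Bernstein's method by scaling, and viscosity solutions by integral estimates.

We use two known facts about a positive solution $W$ of $\dv(\sigma\na W)=\rho W$ in $B_8$. The first is Harnack's inequality \cite[Theorem 8.20]{GT}:
\[
\sup_{B_2}W\le C\inf_{B_2}W.
\]
The second is the Lipschitz estimate across an interface \cite{LV,LN}. Suppose that, in $B_2$, the function $\sigma$ is constant, or is constant on each side of a graph whose gradient has $C^\alpha$ norm at most $1$. Then
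\[
\|\na W\|_{L^\infty(B_1)}\le C\sup_{B_2}W.
\]
In both estimates, $C$ depends only on $N$, $\alpha$ and positive upper and lower bounds for $\sigma$ and $\rho$.

\begin{proof}[Proof of Theorem \ref{th:var}]
(i) Let $x$ range over a compact subset of $\Om$, and put $W(y)=w^\eps(x+\eps y)$. If $\eps$ is small, uniformly in $x$, then $W$ is defined in $B_8$. Moreover, after a rotation, the rescaled interface is as required above, because $S$ is compact and of class $C^{1,\alpha}$. The two estimates give $|\na W|\le C_0W$ a.e.\ in $B_1$. This is the bound $|\na v^\eps|\le C_0$.

(ii) Since $v^\eps(x_*)=0$ and $\Om$ is connected, part (i) and the Arzel\`a--Ascoli theorem give a locally uniformly convergent subsequence. By \eqref{res},
\[
\sigma|\na v^\eps|^2-\rho=\eps\dv(\sigma\na v^\eps)
\]
in the sense of distributions. By (i), the right-hand side tends to zero in that sense. The gradients converge weakly in $L^2_{\rm loc}$, so lower semicontinuity yields
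\[
\int\zeta\,\sigma|\na v|^2\,dx\le\int\zeta\rho\,dx\quad\text{for all }0\le\zeta\in C_c^\infty(\Om).
\]
Hence $|\na v|\le n$ a.e.

(iii) Suppose that the equality fails. Then there are $\theta\in(0,1)$ and $\beta>0$ such that
\[
b:=\min_{\overline V}\,(v+\theta D)<\min_{\pa V}\,(v+\theta D)-3\beta.
\]
Choose $\zeta\in C_c^\infty(V)$ equal to $1$ near the compact set $\{x\in\overline V:\ v+\theta D\le b+3\beta\}$, and let $\eta=\zeta e^{-\theta D/\eps}$. Testing \eqref{res} with $\eta^2w^\eps$ gives
\begin{equation}\label{agmon}
\int\big(\eps^2\sigma|\na(\eta w^\eps)|^2+\rho\,\eta^2(w^\eps)^2\big)\,dx=\eps^2\int\sigma|\na\eta|^2(w^\eps)^2\,dx.
\end{equation}
By Young's inequality and the bound $\sigma|\na D|^2\le\rho$,
\[
\eps^2\sigma|\na\eta|^2\le\theta\rho\,\eta^2+\frac{\eps^2\sigma}{1-\theta}\,|\na\zeta|^2e^{-2\theta D/\eps}.
\]
Inserting this into \eqref{agmon}, we find
\[
(1-\theta)^2\int\rho\,\zeta^2e^{-2(v^\eps+\theta D)/\eps}\,dx\le\eps^2\int\sigma|\na\zeta|^2e^{-2(v^\eps+\theta D)/\eps}\,dx.
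\]
For small $\eps$, the left-hand side is at least $e^{-2(b+\beta)/\eps}$, and the right-hand side is at most $e^{-2(b+2\beta)/\eps}$. This is impossible.
\end{proof}

\section{On the scattering problem}\label{s4}

Solutions of \eqref{helm} oscillate. To apply Theorem \ref{th:main}, we continue them to imaginary wave numbers, where they become positive.

Let $L=-\rho^{-1}\dv(\sigma\na\,\cdot\,)$ be the nonnegative self-adjoint operator in $L^2(\R^N,\rho\,dx)$. We use the limiting absorption principle (see \cite{Ei} and \cite[Chapter 4]{DZ}). It states that $R(k)=(L-k^2)^{-1}$, viewed as a map from compactly supported $L^2$ functions to $L^2_{\rm loc}$, is holomorphic for $\operatorname{Im}k>0$ and extends continuously to $k\in(0,\infty)$, where it gives the outgoing solution. The uniqueness of outgoing solutions, on which this principle depends, follows here from Rellich's lemma \cite{CK} and Lemma \ref{le:ucp}.

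Suppose that $m=(1,1)$ outside $B_r$. Fix a real function $\chi\in C_c^\infty(\R^N)$ equal to $1$ near $\overline{B_r}$, and set
\[
e_k=(1-\chi)\,e^{ikx\cdot d},\qquad u(\cdot\,;k)=e_k+R(k)(\Delta+k^2)e_k.
\]
The function $(\Delta+k^2)e_k$ is supported in $\supp\na\chi$ and is entire in $k$. So $u(\cdot\,;k)$ solves \eqref{helm}, is holomorphic for $\operatorname{Im}k>0$, and is continuous up to $(0,\infty)$. For $k>0$, it is the total field of Theorem \ref{th:scat}.

\begin{lemma}\label{le:pos}
For every $\eps>0$, the function $w=u(\cdot\,;i/\eps)$ is a positive solution of \eqref{res} in $\R^N$.
\end{lemma}

\begin{proof}
The function $w$ is real and solves \eqref{res}. It is the sum of $(1-\chi)e^{-x\cdot d/\eps}$ and an element of $L^2(\R^N)$. We may take $\chi\le1$, since $u$ does not depend on the choice of $\chi$. Then the negative part $w_-$ belongs to $L^2(\R^N)$.

Let $\zeta_R$ be a cutoff equal to $1$ on $B_R$, with $|\na\zeta_R|\le1/R$. Testing \eqref{res} with $\zeta_R^2w_-$, as in \eqref{agmon}, gives
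\[
\int\rho\,\zeta_R^2\,w_-^2\,dx\le\eps^2R^{-2}\int\sigma\,w_-^2\,dx.
\]
Letting $R\to\infty$, we get $w\ge0$. Since $w\notin L^2(\R^N)$, it is not identically zero, and Harnack's inequality gives $w>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:scat}]
Choose $r$ so that both media equal $(1,1)$ outside $B_r$ and both interfaces lie in $B_r$. Far-field patterns are analytic in $\theta$, so the two patterns agree on all of $\mathbb S^{N-1}$. By Rellich's lemma, $u_1(\cdot\,;k)=u_2(\cdot\,;k)$ outside $\overline{B_r}$ for all $k$ in the given interval.

Let $\psi\in C_c^\infty(\R^N\setminus\overline{B_r})$. The function
\[
k\mapsto\int\big(u_1(x;k)-u_2(x;k)\big)\psi(x)\,dx
\]
is holomorphic in the upper half-plane and has continuous boundary values zero on an interval. By the reflection principle, it vanishes identically. Hence the functions $w_j^\eps=u_j(\cdot\,;i/\eps)$ coincide outside $\overline{B_r}$. They are positive by Lemma \ref{le:pos}. Theorem \ref{th:main}, with $\Om=B_{2r}$ and $K=\overline{B_r}$, completes the proof.
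\end{proof}

\appendix
\section{Proof of inequalities (\ref{energy}) and (\ref{point})}\label{sA}

We take $\eps$ so small that $\eps|\na w_j|\le C_0w_j$ a.e.\ near $\overline W$, as Theorem \ref{th:var}\,(i) allows. Expanding the squares gives the pointwise identity
\begin{equation}\label{alg}
Q+\eps^2\sigma_2|\na z|^2+\rho_2z^2=\big(F\cdot\na w_1+Hw_1\big)-\big(\eps^2\sigma_2\na w_2\cdot\na z+\rho_2w_2z\big).
\end{equation}
The choice $\zeta=\eta^2w_1$ in \eqref{detached} yields
\[
\int_G\eta^2\big(F\cdot\na w_1+Hw_1\big)\,dx=-2\int_G\eta\,w_1\,F\cdot\na\eta\,dx.
\]
Since $z=0$ on $W\cap\pa G$, the function equal to $\eta^2z$ in $G$ and to $0$ elsewhere is Lipschitz, and its gradient vanishes a.e.\ outside $G$. Using it as a test function in the equation for $w_2$, we get
\[
\int_G\eta^2\big(\eps^2\sigma_2\na w_2\cdot\na z+\rho_2w_2z\big)\,dx=-2\eps^2\int_G\sigma_2\,\eta\,z\,\na w_2\cdot\na\eta\,dx.
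\]
Subtract these two relations and use \eqref{alg}. Then \eqref{energy} follows from the bounds
\[
|F|+\eps^2\sigma_2|\na w_2|\le C\eps\,(w_1+w_2),\qquad|z|\le w_1+w_2.
\]

To prove \eqref{point}, note that the ball $B=B_\eps(x)$ lies in $O$. So both media are constant in $B$, with $m_1\ge m_2$ and $m_1\ne m_2$. Also $w_1\ge e^{-C_0}w_1(x)$ in $B$. If $\rho_1>\rho_2$, then \eqref{point} is immediate.

Otherwise $\sigma_1>\sigma_2$. Choose $0\le\zeta\in C_c^\infty(B)$ with $\int\zeta\,dy=\eps^N$ and $|\na\zeta|\le C/\eps$. By the equation for $w_1$ and the Cauchy--Schwarz inequality,
\[
\eps^Nw_1(x)\le C\int_B\rho_1\zeta w_1\,dy=-C\eps^2\int_B\sigma_1\na\zeta\cdot\na w_1\,dy\le C\eps^{N/2}\Big(\int_B\eps^2|\na w_1|^2\,dy\Big)^{1/2}.
\]
Since $\eps^2|\na w_1|^2\le CQ$ in $B$, squaring gives \eqref{point}. \qed

\end{document}
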